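# Ruan's cohomological crepant resolution conjecture for resolutions with one-dimensional fibres

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Ruan's cohomological crepant resolution conjecture, in every dimension, for all projective crepant resolutions whose fibres have dimension at most one. This covers all Gorenstein hard Lefschetz threefolds and all orbifolds with transversal ADE singularities. We also extend the theorem of Perroni and Rahm from Bianchi groups to all Kleinian groups.

## 1. Introduction

Let $\mathcal X$ be a Gorenstein orbifold with coarse space $X$, and let $f:Y\to X$ be a crepant resolution. The genus zero Gromov–Witten invariants of the classes $\beta$ contracted by $f$, weighted by $q^\beta$, deform the cup product of $Y$ to a product $\star_q$. Ruan's conjecture [Ru, CR] says that, after analytic continuation to some point $\bar q$, this ring is isomorphic to the Chen–Ruan ring $H^*_{CR}(\mathcal X)$.

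### Previous results

* Perroni and Rahm [PR] proved $H^*_{CR}(\mathcal X;\mathbb Q)\cong H^*(Y;\mathbb Q)$ for $\mathcal X=[\mathcal H^3_{\mathbb C}/\Gamma]$ with $\Gamma$ a Bianchi group. There all products of twisted classes vanish.
* Perroni [P] studied compact orbifolds with transversal ADE singularities. He proved the conjecture in type $A_1$ and, under additional hypotheses, in type $A_2$.
* The equivariant conjecture for $\mathbb C^2/G$ was proved in type $A$ in [CCIT] and in type $D$ in [Hu]. Li and Perroni [LP] recently proved it for all types, treating $E_6,E_7,E_8$ by exact matrix computations.
* For $G\subset SO(3)$, Bryan and Gholampour computed the invariants of $G\text{-Hilb}(\mathbb C^3)$ [BG2]. They proved the conjecture for this resolution when $G$ is $(\mathbb Z/2)^2$ or tetrahedral [BG3].

There are also results for toric geometries [CIJ] and Hilbert–Chow morphisms [LQ]. Several of these papers prove stronger forms of the conjecture for their particular spaces.

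### New results

**Theorem A.** *Let $\mathcal X$ be a Gorenstein orbifold of any dimension with projective, or merely quasi-projective, coarse space $X$. Let $f:Y\to X$ be a projective crepant resolution with fibres of dimension at most one. Then $\star_q$ is a rational function of $q$, regular at the point $\bar q^{\,\beta}=e^{2\pi iB\cdot\beta}$, and*
$$\Phi:H^*_{CR}(\mathcal X;\mathbb C)\longrightarrow (H^*(Y;\mathbb C),\star_{\bar q})$$
*is an isomorphism of graded $H^*(X)$-algebras. For projective $X$ it preserves the Poincaré pairings. The map $\Phi$ and the $\mathbb Q$-divisor $B$ are given explicitly by (2.1).*

The condition on fibres holds automatically in two cases:

* $\dim X=3$ and $\mathcal X$ satisfies the hard Lefschetz condition $\operatorname{age}(g)=\operatorname{age}(g^{-1})$;
* $X$ has transversal ADE singularities, with arbitrary monodromy and normal bundle.

No Calabi–Yau condition or group action is assumed. The proof needs the following local result. To my knowledge it is new even for $G$-Hilb when $G$ is dihedral of order at least 6, octahedral or icosahedral.

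**Theorem B.** *Let $G\subset SO(3)$ be finite and non-cyclic. The conclusion of Theorem A holds equivariantly, for the scalar action of $\mathbb C^*$, for every projective crepant resolution of $\mathbb C^3/G$.*

The additive part of the argument already extends the main theorem of [PR].

**Theorem C.** *Let $\Gamma\subset PSL_2(\mathbb C)$ be any discrete subgroup and $Y$ any crepant resolution of $\mathcal H^3_{\mathbb C}/\Gamma$. Then $H^*_{CR}([\mathcal H^3_{\mathbb C}/\Gamma];\mathbb Q)\cong H^*(Y;\mathbb Q)$ as graded $\mathbb Q$-algebras, and the product on $Y$ has no quantum corrections.*

The proof of Theorem A has two main parts. Sections 3–5 evaluate the quantum corrections of the local models as Fourier series indexed by affine roots. Section 6 reduces the global statement to these models by deformation to the normal cone. We claim nothing about larger fibres or about curve classes not contracted by $f$.

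## 2. The comparison map

Coefficients are complex unless stated otherwise. Orbifolds have trivial generic stabilizer and local groups in $SL$. Thus $X$ determines $\mathcal X$, and we write $H^*_{CR}(X)$.

### 2.1. Local structure

Call $X$ *junior* if every non-trivial element of every local group has age 1. By the motivic McKay correspondence [DL], the fibre $f^{-1}(x)$ has Hodge–Deligne polynomial $\sum_{[g]}(uv)^{\operatorname{age}(g)}$, summed over the conjugacy classes of the local group. So the hypothesis on fibres in Theorem A is equivalent to $X$ being junior.

**Lemma 2.1.** *A singular point of a junior $X$ is locally the origin of $V/G\times\mathbb C^k$. Here either $V=\mathbb C^2$ and $G\subset SL_2$, or $V=\mathbb C^3$ and $G\subset SO(3)$ is non-cyclic.*

*Proof.* Split off the invariants, so that $V^G=0$, and put $m=\dim V$. For $g\neq1$ we have $\operatorname{codim}V^g=\operatorname{age}(g)+\operatorname{age}(g^{-1})=2$. Hence $\chi_V(g)=m-2+2\cos\varphi_g$ for some angle $\varphi_g$. Since $\sum_g\chi_V(g)=0$, we get $m\le3$.

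Suppose $m=3$. Then $V$ is self-dual. A symplectic irreducible summand, or a summand $\lambda\oplus\lambda^{-1}$, would force the remaining line to be trivial. So $V$ is orthogonal, and $G$ is non-cyclic because $V^G=0$. ∎

Let $X_2$ and $X_3$ be the loci where $\dim V=2$ and $\dim V=3$. They are smooth, of codimension 2 and 3. By Ito–Reid [IR], crepant divisors over a quotient singularity correspond to conjugacy classes $[g]$ of age 1, and the centre of the divisor is the image of the fixed space of $g$. So every exceptional divisor of $f$ meets $f^{-1}(X_2)$.

**Lemma 2.2.** *In an étale chart $V/G\times\mathbb C^k$ centred at $x$, a projective crepant resolution $f$ is, near $x$, pulled back from a projective crepant resolution $Y_V\to V/G$. Actions of connected algebraic groups on $X$ lift to $Y$.*

*Proof.* Since $X$ is $\mathbb Q$-factorial, there is an $f$-ample exceptional divisor $A=-\sum a_EE$. Then $Y=\operatorname{Proj}\bigoplus_m\mathfrak a_m$, where the ideal $\mathfrak a_m$ is defined by $\operatorname{ord}_E\ge ma_E$ for all $E$. Connected groups fix the finitely many crepant valuations, so they preserve these ideals.

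The crepant valuations over the germ at $x$ are those coming from $V/G$. So $\mathfrak a_m$ is there the pull-back of a homogeneous ideal $\mathfrak b_m\subset\mathbb C[V]^G$. By faithful flatness and homogeneity, $\bigoplus\mathfrak b_m$ is finitely generated, and its Proj is smooth and crepant. ∎

### 2.2. Definition of $\Phi$ and $B$

For $g\in G\setminus\{1\}$, with $(G,V)$ as above, put
$$c_g=|C_G(g)|,\qquad \kappa(g)=\sqrt{\dim V-\chi_V(g)}>0 .$$
We identify representations with their characters.

Suppose $\dim V=2$. The exceptional curves $C_\rho$ of the minimal resolution are indexed by the non-trivial irreducible representations $\rho$. Our convention is that the tautological bundle obtained from $(\mathcal O_V\otimes\rho)^G$ has degree 1 on $C_\rho$ [GV]. Define linear combinations $D_g$ and $B$ of these curves by
$$D_g\cdot C_\rho=\frac{i\,\kappa(g)\rho(g)}{c_g},\qquad B\cdot C_\rho=\frac{\rho(1)}{|G|}.\tag{2.1}$$
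This is the change of variables of [BG1]. The $D_g$, one for each non-trivial conjugacy class, form a basis of the span of the $C_\rho$. Indeed, the only class functions vanishing off the identity are multiples of the regular character.

Now let $X$ be junior of dimension $n$. Let $\pi:T\to X$ be the coarse space of the twisted sectors. Then $T$ is normal of dimension $n-2$, the map $\pi$ is finite, and
$$H^*_{CR}(X)=H^*(X)\oplus H^{*-2}(T).$$
The formulas (2.1) are intrinsic, so they glue along $X_2$. Taking closures gives an exceptional $\mathbb Q$-divisor $B$ on $Y$. It also gives an $(n-1)$-cycle $\Xi$ on $T\times_XY$ whose fibre over $(x,[g])$, for $x\in X_2$, is $D_g$. Using Poincaré duality on $Y$, set
$$\Phi(a_0+a_1)=f^*a_0+p_{Y*}(p_T^*a_1\cap[\Xi]),\qquad a_0\in H^*(X),\ a_1\in H^*(T).$$
Define $\Phi_{\mathbb Q}$ in the same way, with $D_g$ replaced by the curve corresponding to $[g]$ in [IR].

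**Proposition 2.3.** *The maps $\Phi$ and $\Phi_{\mathbb Q}$ are isomorphisms of graded $H^*(X)$-modules, over $\mathbb C$ and $\mathbb Q$ respectively. This also holds for any crepant resolution of a junior complex analytic threefold.*

*Proof.* Cap product with $[\Xi]$ and proper push-forward are induced by morphisms of complexes on $X$. So $\Phi$ comes from a morphism
$$\mathbb C_X\oplus\pi_*\mathbb C_T[-2]\to Rf_*\mathbb C_Y,$$
and it suffices to check stalks.

The fibres are connected and have dimension at most one. For an analytic threefold this holds because no crepant divisor lies over a point. Since $R^{>0}f_*\mathcal O_Y=0$, the fibres have no $H^1$. For the same reason, the exponential sequence identifies $H^2(f^{-1}(x);\mathbb Z)$ with the Picard group of the germ of $Y$ along the fibre.

The analytic local class group of $X$ is finite, so this Picard group is rationally spanned by exceptional divisors. They are independent, by negative definiteness on transversal surfaces.

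Let $U$ be a small neighbourhood of $x$. The stalk $(R^2f_*\mathbb C)_x$ is therefore the space of sections, over $U\cap X_2$, of the local system spanned by the $C_\rho$. Since $T$ is normal, $(\pi_*\mathbb C_T)_x$ is the space of sections over $U\cap X_2$ of the local system spanned by the classes $[g]\neq[1]$. Our morphism is induced by the isomorphism $[g]\mapsto D_g$ of these local systems. The same argument applies to $\Phi_{\mathbb Q}$. ∎

**Proof of Theorem C.** A finite subgroup of $\Gamma$ fixes a point of $\mathcal H^3_{\mathbb R}$, where it acts through $SO(3)$. Its fixed locus in $\mathcal H^3_{\mathbb C}$ is connected. So $X=\mathcal H^3_{\mathbb C}/\Gamma$ is junior.

As in [PR], geodesic projection gives an equivariant deformation retraction of $\mathcal H^3_{\mathbb C}$ onto $\mathcal H^3_{\mathbb R}$. It retracts $X$ onto a real 3-orbifold, and each twisted sector onto a real 1-orbifold. So $H^*_{CR}(X)$ vanishes in degrees at least 4, and by Proposition 2.3 so does $H^*(Y)$. (If there are infinitely many sectors, $H^*(T)$ is the direct product of their cohomologies.)

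The product of two twisted classes, and the product of their images, have degree at least 4 and vanish. Hence the module isomorphism $\Phi_{\mathbb Q}$ is multiplicative. On a threefold, the quantum correction from a class $\beta$ with $K_Y\cdot\beta=0$ is a multiple of the Poincaré dual of $\beta$. This lies in $H^4(Y)=0$. ∎

### 2.3. The quantum product and base change

From now on all varieties are quasi-projective and all resolutions are projective. Fix $f$-ample exceptional divisors $A_1,\dots,A_r$ and put
$$q^\beta=e^{2\pi iB\cdot\beta}\prod_jz_j^{A_j\cdot\beta}.$$
Let $\overline M_k(Y/X)$ be the stack of $k$-pointed genus zero stable maps to fibres of $f$. In each degree it is proper over $X$. Define
$$a\star b=ev_{3*}\big(q^\beta\, ev_1^*a\;ev_2^*b\cap[\overline M_3(Y/X)]^{vir}\big)\in H^*(Y)[[z]].$$
For projective $X$ this is Ruan's product. It has unit 1 and is $H^*(X)$-bilinear.

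In Theorem A, take the $A_j$ to be a basis of the space of exceptional $\mathbb Q$-divisors. By Proposition 2.3 this space is dual to the span of the contracted curves. So the $z_j$ are coordinates on a finite étale cover of the torus of quantum parameters, and $z=(1,\dots,1)$ maps to $\bar q$. It therefore suffices to prove rationality and regularity in the variables $z$.

**Lemma 2.4.** *Let $Y\to X$ be any morphism with $Y$ smooth. Let $u:X'\to X$ be a local complete intersection morphism, Tor-independent of it, such that $Y'=Y\times_XX'$ is smooth. Then $[\overline M_k(Y'/X')]^{vir}=u^![\overline M_k(Y/X)]^{vir}$.*

*Proof.* The first stack is the base change of the second. The complex $L_{Y'/Y}$ is pulled back from $X'$, and $Rp_*\mathcal O=\mathcal O$ for the universal genus zero curve $p$. So the cotangent triangle of $Y'\to Y$ makes the two obstruction theories compatible over $u$. Now apply functoriality of virtual classes [BF, KKP]. ∎

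Call $u:X'\to X$ *transversal* if it is locally of the form $\mathrm{id}\times u_0:V/G\times Z'\to V/G\times Z$ with $Z,Z'$ smooth. Smooth maps and inclusions of fibres in locally trivial families are examples.

For transversal $u$, Lemma 2.2 shows that $Y'$ is a crepant resolution of $X'$. We equip it with the pull-backs of the $A_j$. The twisted sectors, the obstruction bundles, $\Xi$ and $B$ all pull back to their counterparts. Together with Lemma 2.4 this gives:

> (2.2) Transversal pull-back commutes with $\Phi$, with the Chen–Ruan product and with $\star$.

Equivariant statements are interpreted on finite-dimensional approximations to the Borel construction.

## 3. Two sums over roots

Let $U=\mathbb C^2$ and let $\hat G\subset SU(U)$ be finite and non-trivial. Give its representation ring $R$ the form $(a,b)=\langle(2-U)a,b\rangle$, and let $\delta$ be the regular representation.

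By McKay's theorem, $R$ is an affine root lattice whose simple roots are the irreducible representations. Each *real root* $\alpha$, meaning $(\alpha,\alpha)=2$, is positive or negative. The real roots project onto a finite root system $\Delta\subset R/\mathbb Z\delta$.

For $g_1,g_2,g_3$ in a finite group $G$, Frobenius's formula reads
$$\nu_G:=\frac1{|G|^2}\#\Big\{(u_j)\in G^3:\prod_ju_jg_ju_j^{-1}=1\Big\}=\sum_{\rho\in\operatorname{Irr}G}\frac{\rho(g_1)\rho(g_2)\rho(g_3)}{\rho(1)} .$$

If $\hat G$ is non-cyclic, it contains $-1$. We then write $\alpha=\alpha_++\alpha_-$ for the even and odd parts, on which $-1$ acts by $+1$ and $-1$.

**Proposition 3.1.** (i) *For $g_j\in\hat G\setminus\{1\}$,*
$$\sum_{\alpha\in\Delta^+}\cot\frac{\pi\alpha(1)}{|\hat G|}\prod_{j=1}^3\kappa(g_j)\alpha(g_j)=|\hat G|\,\nu_{\hat G}.$$

(ii) *Let $\hat G$ be non-cyclic and $G=\hat G/\pm1\subset SO(3)$. For $g_j\in G\setminus\{1\}$,*
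$$\sum_{\alpha\in\Delta^+,\ \alpha_+\notin\mathbb Z\delta_+}\cot\frac{\pi\alpha_+(1)}{|G|}\prod_{j=1}^3\kappa(g_j)\alpha_+(g_j)=4|G|\,\nu_G .$$

*All these cotangents are finite.*

In (i), $\kappa$ refers to $U$, and in (ii) to $\mathbb C^3$. The summands are even in $\alpha$, so the choice of positive system $\Delta^+$ is irrelevant.

### 3.1. The real roots

For $\hat G$ cyclic of order $p$, write $U=\lambda+\lambda^{-1}$. The positive real roots are $\lambda^{a+1}+\dots+\lambda^{a+\ell}$, with $a\in\mathbb Z/p$, $\ell\geq1$ and $p\nmid\ell$.

Let $\hat G$ be non-cyclic. A *pole* is a line $x\in\mathbb P(U)$ whose stabilizer $\hat G_x$ has order $2p_x>2$. Let $\psi_x$ be the character by which $\hat G_x$ acts on $x$, and let $\mathcal P$ represent the three orbits of poles. Put
$$\sigma_{x,j}=\operatorname{Ind}_{\hat G_x}^{\hat G}(\psi_x^{2j-1}+\psi_x^{2j})\quad(j\in\mathbb Z/p_x),\qquad U_k=\operatorname{Sym}^kU,\quad U_{-1}=0.$$
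Call a root *regular* if $\alpha(-1)=0$. The next lemma is the classical division into regular, preprojective and preinjective roots [DR], written in characters.

**Lemma 3.2.**

(a) *The classes $1$ and $\sigma_{x,j}$, for $x\in\mathcal P$ and $1\le j<p_x$, form a basis of $R/\mathbb Z\delta$. Their Gram matrix is the Cartan matrix of the star with centre $1$ and arms $\sigma_{x,1},\dots,\sigma_{x,p_x-1}$.*

(b) *The positive regular real roots are, each once, $\sigma_{x,a+1}+\dots+\sigma_{x,a+\ell}$, with $x\in\mathcal P$, $a\in\mathbb Z/p_x$, $\ell\ge1$ and $p_x\nmid\ell$.*

(c) *The other positive real roots are, each once, $\rho\,(U_k+U_{k-1})$, with $\rho$ irreducible and $k\ge0$.*

*Proof.* (a) We have $(1,1)=2$. Frobenius reciprocity gives $(1,\sigma_{x,j})=-1$ for $j=1$, and $0$ for $1<j<p_x$. It also expresses $(\sigma_{x,j},\sigma_{x',j'})$ as an average over $\zeta=\psi_x(g)\in\mu_{2p_x}$.

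The elements $g=\pm1$ contribute zero to this average. Any other $g$ fixes just $x$ and $x^\perp$. If $x'=x$, the line $x$ contributes
$$(1-\zeta^2)(1-\zeta^{-2})\zeta^{2(j-j')},$$
whose average is the type $A$ Cartan entry. If $x^\perp\in\hat Gx'$, the line $x^\perp$ contributes $-(1-\zeta^2)^2\zeta^{2j+2j'-3}$. This is odd in $\zeta$, so it averages to zero.

The Gram matrix is thus as stated. The star is the Dynkin diagram of $\hat G$, so comparing determinants shows that we have a basis.

(b) Evaluation at $-1$ kills $\delta$ and all $\sigma_{x,j}$, but not $1$. So, modulo $\delta$, the regular roots are the roots of the three arms. Now use $\sum_j\sigma_{x,j}=\delta$.

(c) The even simple roots are mutually orthogonal. The product of their reflections replaces $\alpha_+$ by $U\alpha_--\alpha_+$. It preserves positivity unless $\alpha$ is an even simple root. If $\alpha_+(1)>\alpha_-(1)$, the new even part has dimension less than $\alpha_-(1)$. The same holds with the parities exchanged.

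So repeatedly reflecting the larger part takes a non-regular positive root to a well-determined simple root $\rho$, in a well-determined number $k$ of steps. Reversing the steps and using $UU_k=U_{k+1}+U_{k-1}$ gives the claim. ∎

### 3.2. Fourier series

We use the identity
$$\prod_{j=1}^32\sin a_j=2\Big(\sum_j\sin(a-2a_j)-\sin a\Big),\qquad a=a_1+a_2+a_3.\tag{3.1}$$
We also use, for $0<x<2\pi$,
$$\sum_{\ell\ge1}\frac{\sin\ell x}\ell=\frac{\pi-x}2,\qquad\sum_{\ell\text{ odd}}\frac{\sin(\ell x/2)}\ell=\frac\pi4 .$$

Let $h_1h_2h_3=1$ in $SU(2)$, where $h_j$ has eigenvalues $e^{\pm i\theta_j}$ with $0<\theta_j\le\pi$. Put $\Theta=\sum\theta_j$. The spherical triangle with vertices $1,h_1,h_1h_2$ has sides $\theta_j$. So $2\theta_j\le\Theta\le2\pi$, and some equality holds exactly when the $h_j$ commute. If all $\theta_j<\pi$, at most one equality holds. The formulas above give
$$\sum_{\ell\text{ odd}}\frac1\ell\prod_j2\sin\frac{\ell\theta_j}2=\pi+\frac{\varepsilon\pi}2.\tag{3.2}$$
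Here $\varepsilon=0$ if the triple does not commute or contains $-1$. Otherwise $\varepsilon=1$ if $\Theta=2\pi$, and $\varepsilon=-1$ if $\Theta<2\pi$. If all $\theta_j<\pi$, they also give
$$\sum_{\ell\ge1}\frac1\ell\prod_j2\sin\ell\theta_j=\begin{cases}\pi&\text{if the }h_j\text{ commute},\\2\pi&\text{otherwise.}\end{cases}\tag{3.3}$$

Finally, let $\varphi_j\in(0,2\pi)$ be multiples of $2\pi/p$. Then
$$\sum_{a\in\mathbb Z/p}\sum_{\ell\ge1}\frac1\ell\prod_j\Big(e^{ia\varphi_j}e^{i(\ell+1)\varphi_j/2}\,2\sin\frac{\ell\varphi_j}2\Big)=\begin{cases}p\pi&\text{if }\sum\varphi_j\in2\pi\mathbb Z,\\0&\text{otherwise.}\end{cases}\tag{3.4}$$
Indeed, the sum over $a$ vanishes unless $\sum\varphi_j=2\pi m$ with $m\in\{1,2\}$. In that case (3.1) turns the product into $-2(-1)^m\sum_j\sin\ell\varphi_j$. The sum over $\ell$ is then $-(-1)^m(3-2m)\pi=\pi$.

### 3.3. Proof of Proposition 3.1

Suppose a cotangent in (ii) had a pole. After subtracting a multiple of $\delta$ we would have a real root with $\alpha_+(1)=0$. Since it is positive or negative, $\alpha_+=0$, which is excluded. The same argument applies in (i).

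Expand $\pi\cot\pi x=\sum_k(x+k)^{-1}$. The two claims become
$$\sum_\alpha\frac{\prod_j\kappa(g_j)\alpha(g_j)}{\alpha(1)}=\pi\nu_{\hat G},\qquad\sum_{\alpha_+\ne0}\frac{\prod_j\kappa(g_j)\alpha_+(g_j)}{\alpha_+(1)}=4\pi\nu_G .$$
The sums run over positive real roots, in order of increasing denominator. Below we split them into finitely many series, each convergent in this order. For cyclic $\hat G$ the first claim is (3.4). So assume $\hat G$ is non-cyclic.

*A count.* Let $K$ be $\hat G$ or $G$, and suppose that each $g_j$ acts non-trivially on $\mathbb P(U)$. Write $\omega_y=\psi_y$ if $K=\hat G$, and $\omega_y=\psi_y^2$ if $K=G$. Let $\mathcal Y$ be the set of triples $(y_j)$ of poles in a single orbit such that $g_jy_j=y_j$ and $\prod\omega_{y_j}(g_j)=1$.

Let $\nu_K^c$ be the part of $\nu_K$ coming from triples $u_jg_ju_j^{-1}$ with a common fixed line. Such a triple has exactly two common fixed lines $y$. Counting pairs $((u_j),y)$ according to $y_j=u_j^{-1}y$ gives
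$$\sum_{\mathcal Y}\frac{|K_{y_1}|^2}{|K|}=2\nu_K^c.\tag{3.5}$$

*Proof of (i).* Let $\alpha=\rho(U_k+U_{k-1})$ and $\ell=2k+1$. Then $\alpha(1)=\ell\rho(1)$. If $g$ has eigenvalues $e^{\pm i\theta}$, then $\kappa(g)\alpha(g)=2\rho(g)\sin(\ell\theta/2)$. By Frobenius's formula and (3.2), the non-regular roots contribute $(\pi+\varepsilon\pi/2)\nu_{\hat G}$. We read this as zero if $\nu_{\hat G}=0$.

If some $g_j=-1$, the regular roots contribute zero and we are done. Otherwise, consider the regular root with parameters $(x,a,\ell)$, and put $p=p_x$. Then $\alpha(1)=\ell|\hat G|/p$ and
$$\kappa(g)\alpha(g)=\sum_{y\in\hat Gx,\ gy=y}e^{2ia\varphi}e^{i(\ell+1/2)\varphi}\,2\sin\ell\varphi,$$
where $\psi_y(g)=e^{i\varphi}$ and $0<\varphi<2\pi$. This expression vanishes for $p\mid\ell$, so we may sum over all $\ell\ge1$.

Summing over $a$ leaves the triples $(y_j)$ with $\sum\varphi_j=m\pi$ for an integer $m$. By (3.1), each contributes
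$$\frac{p^2}{|\hat G|}\,i^m(-2)\sum_j\sum_\ell\frac{\sin2\ell\varphi_j}\ell=\frac{p^2}{|\hat G|}\,i^m(2m-3-2b)\pi,$$
where $b=\#\{j:\varphi_j>\pi\}$.

The total is real, because the set of regular roots is closed under complex conjugation. So we may discard the terms with $m$ odd. The remaining triples form $\mathcal Y$. For them $(m,b)$ is $(2,0)$ or $(4,3)$ when $\Theta=2\pi$, and $(2,1)$ or $(4,2)$ otherwise. Each therefore contributes $-\varepsilon\pi p^2/|\hat G|$.

The angles $\theta_j$ determine whether a triple with product 1 commutes. So $\nu^c_{\hat G}=\nu_{\hat G}$ if $\varepsilon\neq0$, and $\nu^c_{\hat G}=0$ otherwise. By (3.5), the regular roots contribute $-\varepsilon\pi\nu_{\hat G}/2$. This proves (i).

*Proof of (ii).* The non-zero even parts of non-regular roots are those representations $\rho U_{\ell-1}$, $\ell\geq1$, which are even. Each such pair $(\rho,\ell)$ occurs twice, for $k=\ell-1$ and $k=\ell$.

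Choose lifts $\hat g_j\in\hat G$. If $\hat g$ has angle $\theta$, then $\kappa(g)U_{\ell-1}(\hat g)=2\sin\ell\theta$. Twice the sum over even pairs equals the sum over all pairs $(\rho,\ell)$ and both lifts $\pm\hat g_1$. Moreover
$$\sum_\pm\nu_{\hat G}(\pm\hat g_1,\hat g_2,\hat g_3)=2\nu_G,$$
and likewise for $\nu^c$. By (3.3), the non-regular roots contribute $4\pi\nu_G-2\pi\nu_G^c$.

A regular root has even part $\operatorname{Ind}_{G_x}^G(\omega_x^{a+1}+\dots+\omega_x^{a+\ell})$, of dimension $\ell|G|/p_x$. By (3.4) and (3.5), the regular roots contribute $\pi\sum_{\mathcal Y}p_{y_1}^2/|G|=2\pi\nu_G^c$. The total is $4\pi\nu_G$. ∎

## 4. Surfaces

Write $\langle a,b,c\rangle$ for the equivariant integral of the triple product, on either side. On $[V/G]$, let $1_g$ be the unit of the sector $[g]$. By [FG],
$$\langle1_{g_1},1_{g_2},1_{g_3}\rangle=\frac1{|G|}\sum_{h_j\in[g_j],\ h_1h_2h_3=1}\ \int_{V^{h_1,h_2}}e(\mathrm{Ob}).\tag{4.1}$$
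The sum has $|G|^2\nu_G/\prod c_{g_j}$ terms. The obstruction bundle has rank $3-\operatorname{codim}V^{h_1,h_2}$, and scalars act on it as they do on $V$.

Let $G\subset SL_2$ and let $S\to\mathbb C^2/G$ be the minimal resolution. Let $\mathbb T$ be the diagonal torus if $G$ is cyclic, and the scalars otherwise. Denote its weights on $\mathbb C^2$ by $t_1,t_2$, and put $w=t_1+t_2$. Identify $H_2(S;\mathbb Z)$ with $R/\mathbb Z\delta$ by $C_\rho\mapsto\rho$. The intersection form is then $-(\ ,\ )$.

**Lemma 4.1.** *If $t_1=t_2$, then every combination $D$ of exceptional curves satisfies*
$$\int_SD^3=\frac w2\sum_{\alpha\in\Delta^+}(D\cdot\alpha)^3.$$

*Proof.* Fix an exceptional curve $C$ and write $D=D'+xC$ with $D'\cdot C=0$. The class $D'|_C$ is pulled back from a point, so $\int D'^2C=0$. Also $\int C^3=\int_C(K_C+w)^2=-4w$. Hence the part of the left side that is odd in $x$ is $-4wx^3$.

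The reflection in $C$ permutes the other positive roots. So the odd part of the right side is $\frac w2(-2x)^3$, which is the same.

The difference of the two sides is therefore a Weyl-invariant cubic. In types $D$ and $E$ there is no non-zero such cubic. In type $A$ the difference is also invariant under exchange of the coordinates. This acts as $-w_0$, where $w_0$ is the longest Weyl element. So the cubic is even, hence zero. ∎

For $g\ne1$, let $e_g$ be the class with $e_g\cdot\alpha=\alpha(g)$. Orthogonality of characters gives
$$e_g\cdot e_h=-\kappa(g)^{-2}\,\#\{u\in G:ugu^{-1}=h^{-1}\}.\tag{4.2}$$

The next result is known [CCIT, Hu, LP]. We include a proof because it fixes the signs and treats types $D$ and $E$ uniformly.

**Proposition 4.2.** *The conclusion of Theorem A holds $\mathbb T$-equivariantly for $S$.*

*Proof.* We have $D_g=i\kappa(g)e_g/c_g$. By (4.2), $D_g\cdot D_h$ equals $1/c_g$ if $[h]=[g^{-1}]$, and zero otherwise. Also $\int_SD_g=0$ and $\int_S1=\int_{[\mathbb C^2/G]}1$. So $\Phi$ preserves the pairings. These are non-degenerate after localization, so it remains to compare triple products of twisted classes.

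The genus zero invariant of $S$ is $w/d^3$ in class $d\alpha$ for $\alpha\in\Delta^+$, and is zero in other non-zero classes [BG1, M]. By the divisor equation,
$$\langle D_{g_1},D_{g_2},D_{g_3}\rangle=\int_S\prod_jD_{g_j}+w\sum_{\alpha\in\Delta^+}\frac{q^\alpha}{1-q^\alpha}\prod_jD_{g_j}\cdot\alpha .$$
This is linear in $(t_1,t_2)$ and rational in $q$. It is regular at $\bar q$ by Proposition 3.1.

First let $t_1=t_2$. Apply Lemma 4.1, the identity
$$\frac12+\frac{e^{2\pi ix}}{1-e^{2\pi ix}}=\frac i2\cot\pi x,\tag{4.3}$$
and Proposition 3.1(i). The value at $\bar q$ is $\frac w2|G|\nu_G/\prod c_{g_j}$, in agreement with (4.1).

It remains to treat $G$ cyclic of order $p$ with $t_1=-t_2=t$. Let $g=\operatorname{diag}(e^{i\varphi},e^{-i\varphi})$ with $0<\varphi<2\pi$, and let $\lambda(g)=e^{i\varphi}$. The torus fixed points $x_0,\dots,x_{p-1}$ have Euler class $-p^2t^2$. The curve $C_{\lambda^m}$ has coordinate $[x^m:y^{p-m}]$ and joins $x_{m-1}$ to $x_m$. Its tangent weight at $x_m$ is $-pt$. Thus
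$$D_g|_{x_m}-D_g|_{x_{m-1}}=-it\kappa(g)e^{im\varphi},\qquad\sum_mD_g|_{x_m}=0 .$$
The solution is $D_g|_{x_m}=-te^{i(m+1/2)\varphi}$.

By localization, $\int\prod D_{g_j}$ equals $t_1/p$ if $\sum\varphi_j=4\pi$, equals $t_2/p$ if $\sum\varphi_j=2\pi$, and is zero otherwise. In the first two cases the obstruction bundle is the first and the second coordinate line respectively. So this again agrees with (4.1). ∎

## 5. Polyhedral singularities: proof of Theorem B

Write $V=\mathfrak{sl}(U)$ and $G=\hat G/\pm1$, and let $\mathbb C^*$ act on $V$ with weight $t$. Let $Y\to V/G$ be any projective crepant resolution, and put $D_g=\Phi(1_g)$.

Following [BS, BG2], we use the invariant quadratic form $Q=-\det$. It defines a map $Y\to\mathbb A^1$, where $\mathbb A^1$ has weight $2t$. Denote its fibres by $Y_s$. Let $S$ be the minimal resolution of $\{Q=0\}/G=U/\hat G$. For this surface $w=t$.

### 5.1. Deformation theory

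For a set $I$ of exceptional curves of $S$, let $S_I$ be their contraction. Let $W_I$ be the group generated by their reflections on $\mathfrak h=H^2(S)$. We use the following results of Brieskorn, Tyurina, Pinkham and Slodowy; see [KaM, Theorem 1], [S] and [BKL].

* **(D1)** The surface $S_I$ has a $\mathbb C^*$-equivariant semi-universal deformation $\mathcal S_I\to\mathfrak h/W_I$, where $\mathfrak h$ has weight $w$.
* **(D2)** The family $\mathcal S=\mathcal S_\emptyset\to\mathfrak h$ is smooth and topologically trivial. It maps to $\mathcal S_I\times_{\mathfrak h/W_I}\mathfrak h$, contracting exactly the curves whose classes lie in the span of $I$.
* **(D3)** Compact curves of $\mathcal S$ lie only over the root hyperplanes $\alpha^\perp$, $\alpha\in\Delta^+$. Over a general point of $\alpha^\perp$ there is exactly one. It is a smooth rational curve of class $\alpha$, with normal bundle $\mathcal O(-1)^2$ in the family over a transverse disc.

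Equivariant deformations have equivariant formal classifying maps [Ri]. Our families are projective over affine cones with positive weights. So the resulting formal isomorphisms algebraize, by taking $\mathbb C^*$-finite sections of the powers of an equivariant ample bundle.

The pair $(V/G,U/\hat G)$ is plt, by inversion of adjunction. The fibre $Y_0$ contains no exceptional divisor, since $Q$ does not vanish identically on any rotation axis. Hence $(Y,Y_0)$ is plt and $Y_0$ is normal [KoM, 5.50, 5.51]. By adjunction $Y_0$ is crepant over $U/\hat G$. So $Y_0=S_I$ for some $I$.

Consequently $Y$ is the pull-back of $\mathcal S_I$ along an equivariant map $\mu:\mathbb A^1\to\mathfrak h/W_I$. Let $\jmath:S\to Y_0\subset Y$ be the natural map.

The total space $\mathcal S_I$ is smooth. Indeed, by flatness the smooth variety $Y$ is cut out of $\mathcal S_I\times\mathbb A^1$ by a regular sequence. This gives smoothness along $S_I$, and the contracting action gives it everywhere.

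### 5.2. The three-point function

**Lemma 5.1.** *For exceptional divisors $D_1,D_2,D_3$ on $Y$,*
$$\langle D_1,D_2,D_3\rangle=\frac12\sum_{\alpha\in\Delta^+,\ \jmath_*\alpha\ne0}\Big(\frac12+\frac{q^{\jmath_*\alpha}}{1-q^{\jmath_*\alpha}}\Big)\prod_kD_k\cdot\jmath_*\alpha .$$

*Proof.* The divisor $Y_0$ has equivariant class $2t$, so
$$\int_Y\gamma=\frac1{2t}\int_S\jmath^*\gamma.\tag{5.1}$$
Each $\jmath^*D_k$ is a combination of exceptional curves. Lemma 4.1 now gives the classical term.

For the quantum terms we adapt the deformation method of [BKL]. Let $\beta\ne0$ be a class in $H_2(Y)=H_2(S_I)=H_2(\mathcal S_I)$. The stack of unpointed genus zero stable maps to $\mathcal S_I$ of class $\beta$ is proper over $\mathfrak h/W_I$. Its virtual dimension is $\dim\mathfrak h-1$.

By (D2) and (D3), its image lies in the images of the hyperplanes $\alpha^\perp$ with $\jmath_*\alpha\ne0$. So its virtual class pushes forward to a divisor $Z_\beta$ supported there. The multiplicities of $Z_\beta$ can be computed at general points.

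At a general point of such a hyperplane, $\mathfrak h\to\mathfrak h/W_I$ is étale and $\mathcal S_I$ pulls back to $\mathcal S$. Degree $d$ covers of a $(-1,-1)$-curve contribute $d^{-3}$ [V]. By (D3) and Lemma 2.4, the pull-back of $Z_\beta$ to $\mathfrak h$ is
$$\sum_{(d,\alpha):\ d\jmath_*\alpha=\beta}d^{-3}\,[\alpha^\perp].$$
Each hyperplane has equivariant class $t$. Apply Lemma 2.4 to $\mu$ and integrate over $\mathbb A^1$, which divides by $2t$. The invariant of $Y$ in class $\beta$ is therefore $\frac12\sum_{(d,\alpha)} d^{-3}$. The divisor equation finishes the proof. ∎

For $G$-Hilb these are the genus zero invariants found in [BG2].

### 5.3. Identification with characters

**Lemma 5.2.** *There is an isomorphism $H_2(S;\mathbb Z)\cong R/\mathbb Z\delta$, taking the intersection form to $-(\ ,\ )$, under which*
$$D_g\cdot\jmath_*\alpha=\frac{i\kappa(g)\alpha_+(g)}{c_g},\qquad B\cdot\jmath_*\alpha=\frac{\alpha_+(1)}{|G|}-\langle\alpha,1\rangle .$$

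This need not be the McKay identification. Being an isometry, it still takes roots to roots.

*Proof.* Lift $\mu(1)$ to $v\in\mathfrak h$. By equivariance, $s\mapsto sv$ lifts $s\mapsto\mu(s^2)$. The pull-back of $\mathcal S$ along this line maps to $Y$, and its fibres at $0$ and $1$ are $S$ and $Y_1$. By (D2) we get an isometry $H_2(S;\mathbb Z)\cong H_2(Y_1;\mathbb Z)$ that is compatible with the maps to $H_2(Y)$. It therefore suffices to work on $Y_1$, which is the minimal resolution of $\{Q=1\}/G$.

Consider the smooth family
$$\{(\xi,x,s)\in\mathfrak{sl}(U)\times\mathbb P(U)\times\mathbb A^1:\ \xi|_x=s\}\to\mathbb A^1 .$$
Its fibres at $0$ and $1$ are $T^*\mathbb P^1$ and $\{Q=1\}$. The points with non-trivial stabilizer in $G$ form disjoint sections, one for each pole. Divide by $G$ and resolve these sections minimally. The result is an equivariant deformation of $S$ to $Y_1$. It is topologically trivial, by (D1) and (D2).

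In this model the exceptional curves of $S$ are the strict transform of $\mathbb P^1/G$ and three chains $C_{x,\chi}$. Here $x\in\mathcal P$, and $\chi$ runs through the non-trivial characters of $G_x$. The chains deform to the exceptional curves of $Y_1$.

Since $G_x$ acts on $T_x\mathbb P^1$ by $\psi_x^{-2}$, the central curve meets the chain at the end $C_{x,\psi_x^2}$. By Lemma 3.2(a), we obtain an isometry $H_2(Y_1;\mathbb Z)\cong R/\mathbb Z\delta$ by sending the central class to $1$ and $C_{x,\psi_x^{2j}}$ to $\sigma_{x,j}$.

For $\chi=\psi_x^{2j}\neq1$ we have $(\sigma_{x,j})_+=\operatorname{Ind}_{G_x}^G\chi$. By (2.1),
$$D_g\cdot C_{x,\chi}=\sum_{h\in[g]\cap G_x}\frac{i\kappa(g)\chi(h)}{p_x}=\frac{i\kappa(g)}{c_g}(\operatorname{Ind}\chi)(g),\qquad B\cdot C_{x,\chi}=\frac1{p_x}.$$
So both formulas hold on the arms.

The arms and $\delta_-$ span $R/\mathbb Z\delta$ rationally. The right sides of both formulas vanish on $\delta_-$. So do the left sides, because $D_g|_{Y_1}$ and $B|_{Y_1}$ are combinations of the arms and $(\delta_-,\sigma_{x,j})=-2\sigma_{x,j}(-1)=0$. ∎

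### 5.4. Conclusion

By Lemma 5.2, $\jmath^*D_g=\frac{i\kappa(g)}{2c_g}(e_{\hat g}+e_{-\hat g})$, where $\hat g$ is a lift of $g$ with angle $\theta$. We have
$$\frac1{2-2\cos\theta}+\frac1{2+2\cos\theta}=\frac4{\kappa(g)^2}.$$
Hence (4.2) for $\hat G$ and (5.1) give $\int_YD_gD_h=1/(tc_g)$ if $[h]=[g^{-1}]$, and zero otherwise. This is the orbifold pairing. Also $\int_YD_g=0$ and $\int_Y1=\int_{[V/G]}1$. So $\Phi$ preserves the pairings.

The $D_g$ span $H^2(Y)$. So $\jmath_*\alpha=0$ if and only if $\alpha_+\in\mathbb Z\delta_+$. By Lemma 5.2 and Proposition 3.1, the rational function in Lemma 5.1 is regular at $\bar q$. By (4.3) and Proposition 3.1(ii), its value there is
$$\langle D_{g_1},D_{g_2},D_{g_3}\rangle=\frac i4\cdot i^3\cdot\frac{4|G|\nu_G}{\prod c_{g_j}}=\frac{|G|\nu_G}{\prod c_{g_j}} .$$

Every integral in (4.1) equals 1. Indeed, either the fixed space is a point and the obstruction bundle has rank 0, or the fixed space is a line and the integral is $t/t$. So (4.1) has the same value. This proves Theorem B. ∎

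## 6. From local to global: proof of Theorem A

Let $\mathcal R\subset\mathbb C[[z]]$ be the ring of rational functions that are regular at $0$ and at $\mathbf 1=(1,\dots,1)$. Call a pair $a,b\in H^*_{CR}(X)$ *good* if
$$\Phi(a)\star\Phi(b)\in H^*(Y)\otimes\mathcal R\quad\text{and}\quad\big(\Phi(a)\star\Phi(b)\big)\big|_{z=\mathbf 1}=\Phi(ab).$$
Call $X$ *good* if all pairs are good, for every projective crepant resolution and every choice of the $A_j$. We must show that every junior $X$ is good.

Proposition 2.3, property (2.2) and bilinearity give three rules.

1. Transversal pull-backs of good pairs are good.
2. Suppose finitely many transversal pull-backs are jointly injective on $H^d_{CR}(X)$. Then a pair of total degree $d$ is good if these pull-backs of it are good.
3. $X$ is good if all pairs from a set of $H^*(X)$-module generators of $H^*(T)$ are good.

A *cone bundle* is the coarse space of a vector bundle over a $G$-gerbe on a smooth connected variety $Z$, with fibre one of the representations $V$ of Lemma 2.1. It is a $V/G$-bundle over $Z$ with structure group $N_{GL(V)}(G)/G$.

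Finite étale covers of $Z$ induce injections on cohomology. By rule 2, we may therefore assume that a cone bundle is $P\times^KV/G$, where $K$ is the identity component of the structure group and $P$ is a principal $K$-bundle. The proof of Lemma 2.2 then shows that its resolution is $P\times^KY_V$. Its Chen–Ruan cohomology is free over $H^*(Z)$ on $1$ and the classes $1_g$.

**Step 1. Cone bundles with $\dim V=2$ are good.**

The group $K$ is connected and reductive, and $\mathbb T$ maps onto a maximal torus of $K$ with finite kernel. So $K$-equivariant cohomology injects into $\mathbb T$-equivariant cohomology. By Proposition 4.2, the pairs $(1_g,1_h)$ are good on $E\times^KV/G$, where $E$ is a sufficiently large approximation to $EK$. Now apply the three rules to the transversal maps
$$P\times^KV/G\longleftarrow(P\times E)\times^KV/G\longrightarrow E\times^KV/G .$$
The left map is injective on cohomology, which proves the claim.

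**Step 2. Let $c\in\{2,3\}$. Suppose that cone bundles with $\dim V=c$ are good, and that junior varieties whose strata all have codimension less than $c$ are good. Then junior varieties whose strata have codimension at most $c$ are good.**

Let $\mathcal Z\subset\mathcal X$ be the smooth closed substack over $X_c$. Let $\mathcal M\to\mathbb A^1$ be the deformation of $\mathcal X$ to the normal bundle $\mathcal N$ of $\mathcal Z$. Denote the coarse spaces by $M$ and $N$.

The group $\mathbb C^*$ acts on $\mathcal M$, by scalars on $\mathcal N$. The projection $\mathcal M\to\mathcal X$ is affine and invariant. In a chart, $\mathcal M$ is $[V\times\mathbb C^k\times\mathbb A^1/G]$ and the projection is $(v,y,s)\mapsto(sv,y)$. So $M$ is junior, and the inclusions of its fibres $X$ and $N$ are transversal.

The resolution $Y\times\mathbb C^*$ of $M\setminus N$ extends to $M$. To see this, extend the ideals $\mathfrak a_m$ of Lemma 2.2 by the same valuative conditions. Since the $\mathfrak b_m$ are homogeneous, in the chart these extensions are the pull-backs of $\mathfrak b_m$ under $(v,y,s)\mapsto v$. Their Proj is locally $Y_V\times\mathbb C^k\times\mathbb A^1$. It is thus an equivariant projective crepant resolution of $M$. The closures of the divisors $A_j\times\mathbb C^*$ are relatively ample on it.

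Let $M^\circ=M\setminus(X_c\times\mathbb A^1)$. We claim:

(a) The restriction $H^*_{CR,\mathbb C^*}(M)\to H^*_{CR}(X)$ to the fibre $s=1$ is surjective.

(b) The restriction $H^*_{CR,\mathbb C^*}(M)\to H^*_{CR,\mathbb C^*}(M^\circ)\oplus H^*_{CR,\mathbb C^*}(N)$ is injective.

For (a), the projection induces an invariant map of inertia stacks $I\mathcal M\to I\mathcal X$. Pull-back along it is a section of the restriction.

For (b) we use the argument of Atiyah and Bott [AB]. Let $\mathcal F$ be a sector of $\mathcal M$. Its part over $\mathcal Z\times\mathbb A^1$ is a smooth closed substack $\mathcal F_0\times\mathbb A^1$, with $\mathcal F_0$ in the zero section of $I\mathcal N$. The equivariant cohomology of this substack is $H^*(\mathcal F_0)[t]$.

Its normal bundle has weight one along $\mathcal F_0$. So its Euler class $e$ is monic in $t$ on each component, and is not a zero divisor. A class on $\mathcal F$ that vanishes over $M^\circ$ is the Gysin image of some $\gamma\in H^*(\mathcal F_0)[t]$. If it also vanishes over $N$, then $e\gamma=0$, so $\gamma=0$. This proves (b).

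Now lift a homogeneous pair on $X$ to $M$ by (a). Work on a Borel approximation large enough for the degrees involved. The approximation of $M^\circ$ has strata of codimension less than $c$. That of $N$ is a disjoint union of cone bundles with $\dim V=c$. Both are good by assumption. By (b) and rule 2, the lifted pair is good. By rule 1, so is the original pair. This completes Step 2.

Smooth varieties are trivially good. So Steps 1 and 2 show that $X$ is good whenever $X_3=\emptyset$.

**Step 3. Cone bundles with $\dim V=3$ are good.**

Let $X=P\times^KV/G$. Using the scalar action, form $X'=X\times^{\mathbb C^*}(\mathbb C^2\setminus0)$. This is a cone bundle over $Z\times\mathbb P^1$, and it contains $X$ transversally. By rules 1 and 3, it suffices to show that the pairs $(1_g,1_h)$ are good on $X'$.

They are good on the complement of the zero section, which has no stratum of codimension 3. By Theorem B, they are also good on the restriction of $X'$ to $\{\mathrm{pt}\}\times\mathbb P^1$. It remains to check that these two restrictions are jointly injective on $H^4_{CR}(X')$.

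On the untwisted sector, the first restriction is already injective, because the zero section has complex codimension 3.

Each twisted sector is a bundle with fibre $V^g/C_G(g)\cong\mathbb A^1$. On its $H^2$, the kernel of the first restriction is spanned by the class of the zero section. This class has non-zero degree on $\{\mathrm{pt}\}\times\mathbb P^1$, because scalars act non-trivially on $V^g$. So the restrictions are jointly injective, and rule 2 applies.

**End of the proof.** Step 2 with $c=3$ now shows that every junior $X$ is good. Together with Proposition 2.3, this proves that $\Phi$ is an isomorphism of graded $H^*(X)$-algebras.

If $X$ is projective of dimension $n$, then $H^{2n}_{CR}(X)=H^{2n}(X)$. On this group $\Phi=f^*$ preserves the integral. Hence $\Phi$ preserves the Poincaré pairings. ∎
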